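\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\rem}{\medskip\noindent{\bf Remark.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Growth rates of graded subalgebras\\ of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field, $X$ is a countably infinite alphabet, and $F=k\langle X\rangle$ is the free associative algebra, graded by the length of words. By a {\it homogeneous subspace} we mean a nonzero finite-dimensional subspace $V\subset F$ spanned by homogeneous elements of positive, possibly different, degrees. We write $V^n$ for the span of all products of $n$ elements of $V$, and put
$$
h_V(n)=\dim V^n,\qquad e(V)=\lim_{n\to\infty}h_V(n)^{1/n}=\inf_{n\ge1}h_V(n)^{1/n}.
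$$
The limit exists because $h_V$ is submultiplicative. Since $h_V$ is nondecreasing, the dimension of $k+V+\dots+V^n$ lies between $h_V(n)$ and $(n+1)h_V(n)$. So $e(V)$ is the usual {\it growth rate} of the subalgebra generated by $V$, with respect to a basis of $V$. The Hilbert series of a graded space $M$ is written $M(t)$.

This paper is about the set
$$
E=\{e(V)\mid V\subset F \mbox{ is a homogeneous subspace}\}\subset[1,\infty).
$$
Can it contain an infinite decreasing sequence?

For groups and semigroups this question was answered by K.~Fujiwara and Z.~Sela~\cite{fs}. They proved that the growth rates of a hyperbolic group, taken over all finite generating sets, form a well-ordered set, and that for a non-abelian free group its order type is $\omega^\omega$. They also proved well-ordering for the growth rates of all finitely generated subsemigroups. An extension to certain acylindrically hyperbolic groups is given in~\cite{fu}. The semigroup theorem covers the spaces $V$ spanned by words. We have not found the question for algebras treated, or explicitly posed, in print. The proof in~\cite{fs} rests on the theory of equations over groups, and the corresponding theory for free algebras is much less developed; see~\cite{se}.

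We prove that $E$ is well-ordered for every field $k$ (Theorem~\ref{main}). The proof follows the general scheme of~\cite{fs}, with different ingredients. Two elementary estimates (Section~\ref{powers}) take the place of hyperbolic geometry. The place of the Noetherian property of groups is taken by Theorem~\ref{finite}: for spaces $V$ of a given dimension, any upper bound for the function $h_V$ follows from finitely many of its instances, however large the degrees of the generators are. We deduce this from the basis theorem of difference algebra.

The rest of the paper shows that $E$ is more complicated than its model for free groups. In Section~\ref{pres} we express some of its elements through Hilbert series of finitely presented algebras. In characteristic zero, $E$ contains transcendental numbers (Theorem~\ref{trans}). Over $\mathbb Q$ the number $e(V)$ can be computed to any precision, but its equality to a certain algebraic number is undecidable (Theorem~\ref{alg}). Finally, if $k$ is not algebraic over a finite field, the ordinal $\omega^\omega$ is already reached inside the interval $[1,11]$, and the order type of $E$ is at least $\omega^{\omega^2}$ (Theorem~\ref{type}).

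We do not treat non-homogeneous generators, and we do not determine the exact order type of $E$.

\section{Powers of a homogeneous subspace}
\label{powers}

Fix a linear order on $X$, and order the words first by length and then lexicographically. The leading term of a product is the product of the leading terms. The nonzero elements of a finite-dimensional space $U\subset F$ have exactly $\dim U$ different leading words; we call them the leading words of $U$.

\begin{prop}
\label{poly}
If $V$ is a homogeneous subspace of dimension $r$, then for all $n\ge1$
$$
e(V)^n\le h_V(n)\le (n+1)^r e(V)^n .
$$
\end{prop}

\pf
The first inequality holds because $e(V)$ is an infimum. Choose a homogeneous basis of $V$. The degree of a product of $n$ basis elements depends only on how often each of them is used. So $V^n$ has at most $(n+1)^r$ nonzero homogeneous components, and one of them, say $U$, has dimension at least $h_V(n)/(n+1)^r$. Since $U$ lies in a single component of $F$, the multiplication map $U^{\otimes m}\to V^{nm}$ is injective for every $m$. Hence $e(V)^n\ge\dim U$.
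\epf

The next estimate is a linear version of a known property of subsets of free groups; compare~\cite{sa}.

\begin{prop}
\label{dim}
If $e(V)>1$, then $\dim V\le e(V)^{10}$.
\end{prop}

\pf
If all elements of $V$ commute, then $h_V$ is bounded by a polynomial. So there are homogeneous $a,b\in V$ with $ab\ne ba$. These two products have the same leading coefficient, hence they are linearly independent. Therefore $V^2$ has two different leading words $p_0,q_0$ of equal length.

Let $W$ be the set of leading words of $V$, and let $m$ be a longest word in $W$. Put $p=mp_0$, $q=mq_0$ and $z=ppq$. Then $z$ is a leading word of $V^9$.

We claim that $z$ has no period $\delta$ with $0<\delta<|m|$. Otherwise $pp$ has the periods $\delta$ and $|p|$, and its length is at least $\delta+|p|$. By the Fine--Wilf theorem~\cite{fw} it has the period $g=\gcd(\delta,|p|)$. So the prefix of $z$ of length $\delta$ is a power of a word of length $g$, and the whole of $z$ has the period $g$. As $g$ divides $|p|$, we get $q=p$, which is false.

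It follows that the words
$$
a_1za_2z\cdots a_nz,\qquad a_1,\dots,a_n\in W,
$$
are pairwise different. Indeed, suppose that two different sequences give the same word. After cancelling their common beginning we obtain $az\cdots=a'z\cdots$ with $a\ne a'$ in $W$. The lengths of $a$ and $a'$ must differ, and their difference is a period of $z$ smaller than $|m|$.

All these words are leading words of $V^{10n}$. Thus $h_V(10n)\ge(\dim V)^n$.
\epf

\section{Difference algebra and Hilbert functions}

Fix $r\ge1$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis vectors of $\mathbb Z^r$. Consider the commutative polynomial ring
$$
{\cal R}=k[\,y_i(\alpha)\mid 1\le i\le r,\ \alpha\in\mathbb Z_{\ge0}^r\,]
$$
with the commuting $k$-algebra endomorphisms $\sigma_j\colon y_i(\alpha)\mapsto y_i(\alpha+\varepsilon_j)$. A prime ideal $\mathfrak p\subset{\cal R}$ is called {\it reflexive} if $\sigma_j^{-1}(\mathfrak p)=\mathfrak p$ for all $j$. Intersections of reflexive prime ideals, including ${\cal R}$ itself, are called {\it perfect}.

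The following basis theorem goes back to J.~F.~Ritt and H.~W.~Raudenbush~\cite{rr} for one endomorphism and to R.~M.~Cohn~\cite{co} for several. A proof valid in every characteristic can be found in~\cite[Section~2.5]{le}.

\begin{theorem}
\label{basis}
Every ascending chain of perfect ideals of ${\cal R}$ stabilizes.
\end{theorem}

To apply it we use the letterplace map (see~\cite{ll}). Let
$$
K=k[\,x(j)\mid x\in X,\ j\ge0\,]
$$
be a commutative polynomial ring, and let $\sigma$ be its injective endomorphism $x(j)\mapsto x(j+1)$. Define a linear map $\iota\colon F\to K$ on words by
$$
\iota(x_0x_1\cdots x_m)=x_0(0)x_1(1)\cdots x_m(m),\qquad x_j\in X .
$$
It is injective, and for homogeneous $a$ we have
\begin{equation}
\label{lp}
\iota(ab)=\iota(a)\,\sigma^{\deg a}(\iota(b)).
\end{equation}

The next lemma is a form of Casorati's criterion for linear dependence.

\begin{lemma}
\label{cas}
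Let $d\ge1$. Elements $a_0,\dots,a_m\in K$ are linearly dependent over $k$ if and only if
$$
\det\big(\sigma^{dc_i}(a_j)\big)_{0\le i,j\le m}=0\quad\mbox{for all integers } c_0,\dots,c_m\ge0 .
$$
\end{lemma}

\pf
A linear dependence over $k$ is a dependence between the columns of each of these matrices. Now let the $a_j$ be independent. Choose $c$ such that they all lie in the subring $K'=k[x(j)\mid x\in X,\ j<c]$, and put $c_i=ic$. The rings $\sigma^{dc_i}(K')$ involve disjoint sets of variables, so the map
$$
(K')^{\otimes(m+1)}\to K,\qquad b_0\otimes\dots\otimes b_m\mapsto\prod_i\sigma^{dc_i}(b_i),
$$
is injective. Our determinant is the image of the nonzero tensor $\sum_\pi{\rm sgn}(\pi)\,a_{\pi(0)}\otimes\dots\otimes a_{\pi(m)}$.
\epf

\begin{theorem}
\label{finite}
Let $r\ge1$, and let $H(1),H(2),\dots$ be any sequence of nonnegative integers. There is a number $N$ with the following property. If $V$ is a homogeneous subspace of dimension $r$ and $h_V(n)\le H(n)$ for $n\le N$, then $h_V(n)\le H(n)$ for all $n$.
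\end{theorem}

\pf
In each $r$-dimensional homogeneous subspace $V$ choose a homogeneous basis $v_1,\dots,v_r$, and let $d_i=\deg v_i$. Define a homomorphism
$$
\varphi_V\colon{\cal R}\to K,\qquad y_i(\alpha)\mapsto\sigma^{\alpha_1d_1+\dots+\alpha_rd_r}(\iota(v_i)).
$$
Then $\varphi_V\sigma_j=\sigma^{d_j}\varphi_V$. Since $K$ is a domain and $\sigma$ is injective, $\ker\varphi_V$ is a reflexive prime ideal.

For a sequence $w=(i_1,\dots,i_n)$ of indices between $1$ and $r$, put
$$
Y_w=y_{i_1}(0)\,y_{i_2}(\varepsilon_{i_1})\cdots y_{i_n}(\varepsilon_{i_1}+\dots+\varepsilon_{i_{n-1}}).
$$
By~(\ref{lp}), $\varphi_V(Y_w)=\iota(v_{i_1}\cdots v_{i_n})$. Let $\Sigma_n\subset{\cal R}$ be the set of all determinants
$$
\det\big(\sigma_1^{c_i}(Y_{w_j})\big)_{0\le i,j\le H(n)},
$$
where $c_i\ge0$ and the $w_j$ are sequences of length $n$. This set does not depend on $V$. By Lemma~\ref{cas} with $d=d_1$,
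\begin{equation}
\label{closed}
h_V(n)\le H(n)\iff\Sigma_n\subset\ker\varphi_V .
\end{equation}

Let $I_m$ be the intersection of the ideals $\ker\varphi_V$ over all $V$ such that $h_V(n)\le H(n)$ for $n\le m$. The ideals $I_1\subset I_2\subset\cdots$ are perfect. By Theorem~\ref{basis}, one of them, say $I_N$, contains all the others. If $V$ satisfies the first $N$ inequalities, then $\Sigma_n\subset I_n\subset I_N\subset\ker\varphi_V$ for every $n$. It remains to use~(\ref{closed}).
\epf

\rem
The passage from equations in words to a commutative basis theorem is modelled on the proofs of Ehrenfeucht's conjecture in~\cite{al} and~\cite{gu}. We use a separate endomorphism $\sigma_j$ for each generator because the degrees $d_j$ are not bounded. The determinants remove the coefficients of the relations, which may also vary with $V$.

\section{The well-ordering theorem}

\begin{theorem}
\label{main}
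For every field $k$, the set $E$ is well-ordered.
\end{theorem}

\pf
Suppose that $e(V_1)>e(V_2)>\cdots$. All these numbers exceed $1$, so $\dim V_m\le e(V_1)^{10}$ by Proposition~\ref{dim}. Passing to a subsequence, we may assume that all $V_m$ have the same dimension $r$. Then $1\le h_{V_m}(n)\le r^n$. By the diagonal process we may also assume that, for each $n$, the number $h_{V_m}(n)$ takes a constant value $H(n)$ for all large $m$.

The function $H$ is submultiplicative. Put
$$
\eta=\lim_{n\to\infty}H(n)^{1/n}=\inf_{n\ge1}H(n)^{1/n}.
$$
By Theorem~\ref{finite}, once $m$ is large, the inequality $h_{V_m}(n)\le H(n)$ holds for all $n$ at once. Hence $e(V_m)\le\eta$ for large $m$. As the sequence decreases strictly, its limit is less than $\eta$.

On the other hand, fix $n$. For large $m$, Proposition~\ref{poly} gives
$$
e(V_m)\ge(n+1)^{-r/n}H(n)^{1/n}\ge(n+1)^{-r/n}\eta .
$$
Letting first $m$ and then $n$ tend to infinity, we find that the limit is at least $\eta$. This is a contradiction.
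\epf

\rem
There is no such theorem for quotients of a free algebra. For instance, the growth rates of the algebras $k\langle x,y\rangle/(yx^iy\mid 0\le i<m)$ are the positive roots of $\lambda^{m+1}=\lambda^m+1$, and they decrease to $1$.

\section{Growth rates from generators and relations}
\label{pres}

Let $P=k\langle x_1,\dots,x_n\rangle\subset F$, and let $u\in X$ be one more letter. Let $f_1,\dots,f_s\in P$, where $s\ge1$, be homogeneous elements of degrees at least $2$. We assume that they are {\it right independent}, that is, $\sum f_jp_j=0$ with $p_j\in P$ only if all $p_j=0$. This holds if their leading words are different and none of them is a prefix of another. It also holds if the $f_j$ are linearly independent and of one degree. Put
$$
A=P/(f_1,\dots,f_s),\qquad R(t)=\sum_j t^{\deg f_j},
$$
and let $V_A$ be the homogeneous subspace spanned by the $2n+s$ elements
$$
x_i,\qquad ux_i-x_iu,\qquad uf_j .
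$$
Of course, $V_A$ depends on the presentation of $A$. The idea of encoding an ideal in a finitely generated subalgebra of a free algebra comes from U.~U.~Umirbaev's work on the membership problem~\cite{um}. Here we need the exact growth rate.

\begin{prop}
\label{formula}
The power series
$$
G(t)=\frac{1+st-R(t)}{1-nt}-(1-nt)A(t)=(n+s)t+\cdots
$$
has nonnegative coefficients and converges for $|t|<1/n$. The number $1/e(V_A)$ is the only root of the equation $G(t)=1$ in the interval $(0,1/n)$.
\end{prop}

\pf
Write $V=V_A$. In this proof the bimodule $PuP$ is graded by the number of letters $x_i$. Put
$$
\Omega=\sum_iP(ux_i-x_iu)P,\qquad N=\sum_jPuf_jP,\qquad M=\Omega+N .
$$
The bimodule $\Omega$ is the kernel of the map $PuP\to P$ which erases $u$. Hence $PuP/M\cong A$. By right independence, the elements $auf_jb$, where $a,b$ are words, form a basis of $N$. Therefore
$$
(M/N)(t)=\frac{1-R(t)}{(1-nt)^2}-A(t).
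$$

The left $P$-module $PuP/N\cong P\otimes(P/\sum f_jP)$ is free. Over a free algebra, a graded submodule of a free graded module is free. So there are homogeneous elements $\omega_\alpha\in\Omega$ whose images form a basis of $M/N$ over $P$. Then
$$
{\cal B}=\{uf_jb\mid 1\le j\le s,\ b\mbox{ a word}\}\cup\{\omega_\alpha\}
$$
is a basis of the left $P$-module $M$. Give $uf_jb$ the {\it weight} $1+|b|$, give $\omega_\alpha$ a weight equal to its degree, and give a word of $P$ a weight equal to its length. An element of ${\cal B}$ of weight $m$ lies in $V^m$. The generating function of ${\cal B}$ by weight is
$$
\frac{st}{1-nt}+(1-nt)(M/N)(t)=G(t).
$$
So $G$ has nonnegative coefficients. It converges for $|t|<1/n$ because $A(t)$ does.

Now consider the products
\begin{equation}
\label{prod}
p\,b_1\cdots b_l,\qquad p\mbox{ a word of }P,\quad l\ge0,\quad b_i\in{\cal B}.
\end{equation}
Let $Q=k\langle x_1,\dots,x_n,u\rangle$. It is a free right $P$-module, and the multiplication map $Q\otimes_PPuP\to Q$ is injective. Hence ${\cal B}$ is left independent over $Q$. Induction on $l$, which is the degree in $u$, shows that the products~(\ref{prod}) are linearly independent.

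We claim that the products~(\ref{prod}) of total weight at most $m$ span the space $S_m=k+V+\dots+V^m$. They clearly belong to it. Let $M_{(m)}$ be the span of those among them with $l=1$. Then
$$
M_{(m)}=\Omega_{\le m}+{\rm span}\{auf_jb\mid |a|+|b|+1\le m\}.
$$
Here the only inclusion that needs proof is $\Omega_{\le m}\subset M_{(m)}$. It holds because the weight of an element of ${\cal B}$ never exceeds its degree. The displayed equality shows that
$$
x_iM_{(m)}+M_{(m)}x_i\subset M_{(m+1)},\qquad V\cap PuP\subset M_{(1)} .
$$
Thus a product of at most $m$ generators of $V$ is either a word of $P$, or lies in a space $M_{(m_1)}\cdots M_{(m_l)}$ with $\sum m_i\le m$. Expand the last factor in the elements $pb$, absorb the word $p$ into the preceding factor, and continue from right to left. The total weight does not increase, and the claim follows.

Consequently
$$
\sum_{m\ge0}\dim S_m\,t^m=\frac1{(1-t)(1-nt)(1-G(t))}.
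$$
Since $G(t)\ge(n+s)t$ on $(0,1/n)$, the increasing function $G$ takes the value $1$ at exactly one point of this interval. That point is the radius of convergence of the last series, which is $1/e(V)$.
\epf

We will apply this to algebras whose Hilbert series record the solutions of an equation in integers. Constructions of this kind go back to~\cite{an2} and~\cite{fgl}.

\begin{lemma}
\label{gadget}
Let $J$ be a finitely generated graded algebra without zero divisors, with $J_0=k$. Let $\mathfrak a$ be a proper graded left ideal, and put $L=J/\mathfrak a$. Let $g_1,\dots,g_q\in J$ be nonzero homogeneous elements of degrees $d_i\ge1$, and let $K_i\subset L$ be the kernel of multiplication by $g_i$. Then the algebra
$$
A=(J*k\langle w,z_1,\dots,z_q\rangle)/(\mathfrak aw,\ z_1g_1,\dots,z_qg_q)
$$
satisfies
$$
A(t)^{-1}=\frac{1-tL(t)}{J(t)}-\sum_it(1-t^{d_i})-\sum_it^{d_i+2}K_i(t).
$$
If a relation $z_ig_i$ is omitted, the formula holds with $t^{d_i}$ replaced by $0$.
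\end{lemma}

\pf
Call $w,z_1,\dots,z_q$ {\it separators}. The free product is the direct sum of the spaces $Jc_1J\cdots c_mJ\cong J^{\otimes(m+1)}$, over all sequences of separators $c_1,\dots,c_m$. The relations divide a tensor factor by $\mathfrak a$ if it is followed by $w$, and by $g_iJ$ if it is preceded by $z_i$. If neither, only the first, only the second, or both of these things happen, the series of the factor is respectively
$$
J(t),\qquad L(t),\qquad(1-t^{d_i})J(t),\qquad(1-t^{d_i})L(t)+t^{d_i}K_i(t).
$$
Expand each product of such series, choosing one of the two summands in every factor of the last type. Whenever the summand $t^{d_i}K_i(t)$ is chosen, regard it together with its neighbours $z_i$ and $w$ as a single new separator. These groups cannot overlap. We obtain $A(t)=\sum_{m\ge0}J(t)\,(S(t)J(t))^m$, where
$$
S(t)=\frac{tL(t)}{J(t)}+\sum_it(1-t^{d_i})+\sum_it^{d_i+2}K_i(t).
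$$
Thus $A(t)^{-1}=J(t)^{-1}-S(t)$. The same count applies when relations are omitted.
\epf

\section{Transcendence and algorithms}

\begin{theorem}
\label{trans}
If ${\rm char}\,k=0$, then $E$ contains a transcendental number.
\end{theorem}

\pf
Let $J$ be the tensor product of the two algebras
$$
k\langle x_i,y_i\rangle/(y_ix_i-x_iy_i-x_i^2),\qquad i=1,2 .
$$
It is an iterated Ore extension of $k$, so it has no zero divisors, and $J(t)=(1-t)^{-4}$. Put $\mathfrak a=Jy_1+Jy_2$. The module $L$ has the basis $x_1^ax_2^b$. On this basis element $y_1$ acts as $ax_1$, and $y_2$ acts as $bx_2$. The element
$$
g_1=y_1x_2^2-x_1(y_2^2-x_2y_2)
$$
sends $x_1^ax_2^b$ to $(a-b^2)x_1^{a+1}x_2^{b+2}$. Hence
$$
L(t)=(1-t)^{-2},\qquad K_1(t)=\sum_{b\ge0}t^{b(b+1)} .
$$

Let $A$ be the algebra of Lemma~\ref{gadget} with $q=1$. Its defining relations are the six quadratic relations of $J$, the words $y_1w$ and $y_2w$, and $z_1g_1$. For the order $y_2>x_2>y_1>x_1$, their leading words are eight different words of length $2$ without $z_1$, and one word beginning with $z_1$. So the relations are right independent.

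Suppose that $\tau=1/e(V_A)$ is algebraic. By Proposition~\ref{formula} the number $A(\tau)$ is algebraic, and by Lemma~\ref{gadget} so is $K_1(\tau)$. But the theta series $\sum_{b\ge0}\tau^{b(b+1)}$ is transcendental for every algebraic $\tau$ with $0<|\tau|<1$; see~\cite{be,dnns}.
\epf

For an algebra $A$ with $n$ generators and $s$ quadratic relations, the Golod--Shafarevich inequality~\cite{gs} says that
\begin{equation}
\label{gs}
A(t)(1-nt+st^2)\ge1
\end{equation}
coefficientwise. The relations are {\it strongly free} exactly when this is an equality~\cite{an1}. D.~Anick~\cite[Theorem~3.1]{an2} proved that, for certain fixed $n$ and $s$, no algorithm recognizes the strongly free systems over $\mathbb Q$. D.~I.~Piontkovsky~\cite{pi} transferred this result to growth rates of finitely presented algebras, by evaluating~(\ref{gs}) at a positive real point. We use the same device for subalgebras.

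\begin{theorem}
\label{alg}
Let $k=\mathbb Q$.

(i) There is an algorithm which computes $e(V)$ to any prescribed precision from a homogeneous basis of $V$.

(ii) There are an integer $r$ and an algebraic number $\xi$ such that the equality $e(V)=\xi$ is undecidable for homogeneous subspaces of dimension $r$.
\end{theorem}

\pf
Statement (i) follows from Proposition~\ref{poly}, since $h_V(n)$ is computable and $e(V)\le\dim V$.

For (ii), take Anick's $n$ and $s$, and put $r=2n+s$. A linearly dependent system is not strongly free, so we may consider only independent systems. At least one of them is strongly free, since otherwise Anick's problem would be decidable. By Proposition~\ref{formula}, all strongly free systems have the same rational series $G=G_0$, and hence the same algebraic growth rate $\xi=e(V_A)$.

If a system is not strongly free, then~(\ref{gs}) is a strict numerical inequality on $(0,1/n)$. The factor $1-nt+st^2$ is positive there, so $G(t)<G_0(t)$ on this interval. In particular $G(1/\xi)<1$, and $e(V_A)<\xi$. Thus $e(V_A)=\xi$ if and only if the system is strongly free.
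\epf

\section{How long is the set of growth rates?}

\begin{theorem}
\label{type}
Suppose that $k$ contains a nonzero element $\lambda$ which is not a root of unity. Then, for every $q\ge1$, the order type of $E\cap[1,3q+8]$ is at least $\omega^{\omega\cdot q}$. Consequently, the order type of $E$ is at least $\omega^{\omega^2}$.
\end{theorem}

\pf
Let $J=k\langle x,y\rangle/(yx-\lambda xy)$ and $\mathfrak a=J(y-x)$. Then $J(t)=(1-t)^{-2}$, and $L=J/\mathfrak a$ has the basis $1,x,x^2,\dots$. In $L$ we have
$$
x^{d-j}y^j\cdot x^m=\lambda^{j(j-1)/2}(\lambda^m)^j\,x^{m+d}.
$$
So a nonzero element $g\in J_d$ sends $x^m$ to $\gamma(\lambda^m)x^{m+d}$, where $\gamma$ can be any nonzero polynomial of degree at most $d$. The powers of $\lambda$ are different. Hence, for any set $T\subset\mathbb Z_{\ge0}$ with $|T|\le d$, there is a nonzero $g\in J_d$ whose kernel on $L$ has the series $\sum_{m\in T}t^m$.

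By a {\it pattern} $D$ we mean a list of $q$ entries. Each entry is either the symbol $\infty$, or a pair $(d_i,T_i)$ with $d_i\ge1$, $T_i\subset\mathbb Z_{\ge0}$ and $|T_i|\le d_i$. For each pair choose $g_i$ as above, and for each symbol $\infty$ omit the relation $z_ig_i$. Lemma~\ref{gadget} gives an algebra $A_D$ with $n=q+3$ generators. For $y>x$, the leading words of its relations are $yx$, $yw$, and words beginning with different letters $z_i$. So the relations are right independent. By the lemma,
$$
A_D(t)^{-1}=1-nt+R_D(t)-\Theta_D(t),
$$
where
$$
R_D(t)=2t^2+\sum_it^{d_i+1},\qquad\Theta_D(t)=\sum_i\sum_{m\in T_i}t^{d_i+m+2},
$$
and $i$ runs over the entries other than $\infty$. Since $n\ge4$, we have $R_D(t)>\Theta_D(t)$ for $0<t<1/n$.

Put $s=q+2$ and
$$
G_D(t)=\frac{1+st-R_D(t)}{1-nt}-\frac{1-nt}{1-nt+R_D(t)-\Theta_D(t)} .
$$
If $D$ has $a$ symbols $\infty$, then $G_D$ is the series of Proposition~\ref{formula} for $A_D$, plus $at/(1-nt)$. So $G_D$ is strictly increasing on $(0,1/n)$ and takes the value $1$ at one point, which we denote by $1/e_D$. If $a=0$, then $e_D=e(V_{A_D})$. In this case $e_D$ belongs to the set
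$$
E_q=E\cap[1,3q+8],
$$
because $\dim V_{A_D}=2n+s=3q+8$.

For a fixed $c>0$, the expression $-R/c-c/(c+R-\Theta)$ is strictly decreasing in both $R$ and $\Theta$ in the region $R>\Theta$. Consider two ways of changing a pattern $D$ into a pattern $D_m$, where $m$ is a large integer:

(a) add $m$ to a set $T_i$ with $|T_i|<d_i$;

(b) replace a symbol $\infty$ by the pair $(m,\emptyset)$.

\noindent
The first adds $t^{d_i+m+2}$ to $\Theta_D$, and the second adds $t^{m+1}$ to $R_D$. In both cases $G_{D_m}(t)<G_D(t)$ and $G_{D_m}(t)\to G_D(t)$ for each $t\in(0,1/n)$. Therefore
\begin{equation}
\label{below}
e_{D_m}<e_D,\qquad\lim_{m\to\infty}e_{D_m}=e_D .
\end{equation}

Assign to $D$ the ordinal
$$
\rho(D)=\omega\cdot a+\sum_i(d_i-|T_i|).
$$
We prove by induction on $\rho(D)$ that, for every $\delta>0$, the set $E_q\cap(e_D-\delta,e_D]$ has order type at least $\omega^{\rho(D)}$.

If $\rho(D)=0$, then this set contains $e_D$. Let $\rho(D)>0$, and let $\beta<\rho(D)$. Use (a) if $\rho(D)$ is a successor ordinal, and use (b) otherwise. In both cases $\beta\le\rho(D_m)<\rho(D)$ for large $m$. By~(\ref{below}), we can choose an increasing subsequence of the numbers $e_{D_m}$ inside $(e_D-\delta,e_D)$. By the induction hypothesis, each half-open interval between consecutive terms meets $E_q$ in a set of type at least $\omega^\beta$. So the type of our set is at least $\omega^{\beta+1}$. Since $\beta<\rho(D)$ was arbitrary, it is at least $\omega^{\rho(D)}$.

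The pattern consisting of $q$ symbols $\infty$ has $\rho(D)=\omega\cdot q$. This proves the first statement, and the second follows by letting $q$ grow.
\epf

\end{document}
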